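\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\let\scr\mathscr
\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\Var{\mathop{\bf Var}}
\def\RR{\mathbb{R}}
\def\dd{{\rm d}}
\def\ee{{\rm e}}
\def\one{\mathbf{1}}
\def\pf{\medskip\noindent{\it Proof. }}
\def\pp#1{\medskip\noindent{\it #1}}

\begin{document}
\title{Poisson Versus Self-Exciting:\\ Maximin Power for Any Length of Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We test the hypothesis that a point process observed on $[0,T]$ is Poisson
against self-exciting alternatives whose unknown kernel has mass $\rho$ and
support in $[0,N]$. Dachian and Kutoyants (2006) proved that the counting test
is optimal for bounded kernels of mass of order $T^{-1/2}$, when first $T$ and
then $N$ tend to infinity. We find the asymptotic maximin power for all $N$ and
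$\rho$, with no further condition on the kernel, and construct a test that
attains it for all $\rho$ at once. For unknown intensity we do the same when
$N=o(T)$. We also show that with unknown intensity no test has guaranteed power
above its size if $N\ge T$, and that this threshold is sharp.
\end{abstract}

\section{Introduction}

Let $t_1<t_2<\ldots$ be the events of a point process $X$ observed on $[0,T]$.
One of the first questions about such a record is whether it is a Poisson
process of constant intensity $S$, or whether its events trigger one another.
The standard model of triggering is the self-exciting process of Hawkes (1971),
whose intensity is
\begin{equation}\label{model}
S(t,X)=S+\sum_{t_i<t}g(t-t_i),\qquad g\ge0,\quad
\rho=\int_0^\infty g(x)\,\dd x<1 .
\end{equation}
The shape of $g$ is rarely known. At best one has a bound $N$ on the length of
its support. It is then natural to look for the {\sl maximin} test, which has
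the largest guaranteed power for given $\rho$ and $N$.

Locally optimal tests of the Poisson hypothesis go back to Davies (1977). The
maximin problem was studied by Dachian and Kutoyants (2006). They assume that
$S$ is known and that $g=u/\sqrt T$, where the functions $u$ are bounded by a
common constant and have mass $r$ in a bounded range. For fixed $N$ they bound
the maximin power by $\Phi(r\sqrt{S+1/N}-z_\varepsilon)$, where $\Phi$ is the
standard normal distribution function and $\Phi(z_\varepsilon)=1-\varepsilon$.
Their main theorem says that the test based on the number of events is optimal
in the iterated limit $T\to\infty$, $N\to\infty$. Their simulations show a loss
of power when $N$ is comparable with $T$.

Later work has addressed neighbouring questions. Lotz (2024) studies parametric
likelihood ratio tests from replicated records. Sansonnet and Tuleau-Malot
(2013) obtain minimax rates for detecting the influence of one process on
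another. Herrera-Mar\'{\i}n (2026) finds the minimax rate for estimating
$\rho$ when the kernel is completely monotone. There, as in our Section 5, the
obstacle is that slow excitation resembles a change of $S$.

In this paper $N$ and $\rho$ depend on $T$ in an arbitrary way, and the kernel
is any nonnegative integrable function with the prescribed mass and support.
Let $\Psi(\lambda,\delta)$ be the power of the most powerful test of size
$\varepsilon$ of the Poisson law of mean $\lambda$ against the Poisson law of
mean $\lambda+\delta$. Our main result (Theorem 1) is that, for known $S$, the
maximin power against stationary alternatives is
$$
\Psi\Bigl(\frac{S^2TN}{1+SN},\;\rho ST\Bigr)+o(1),
$$
uniformly in $0<N\le\infty$ and $0\le\rho<1$. For the process started at the
origin the same formula holds with $T-N$ in place of $T$. For unknown $S$ and
$N=o(T)$ the maximin power is $\Psi(S^2TN,\rho ST)+o(1)$ (Theorem 2). Theorem 3
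deals with unknown $S$ and longer memory. It gives bounds only, except for
$N\ge T$, where the maximin power is exactly $\varepsilon$.

The class of alternatives contains arbitrarily sharp spikes and nearly critical
processes, so the likelihood ratio has no uniform expansion over it. We use the
likelihood only for the least favorable kernels, and we compute the power of
the tests from the cluster structure of the process.

\section{Preliminaries}

For $0<N\le\infty$ and $0\le\rho<1$, let ${\scr G}(N,\rho)$ be the set of all
measurable $g\ge0$ that vanish outside $[0,N]$ and have integral $\rho$. We
write $X(J)$ for the number of events in $J$ and $X_t=X((0,t])$. The size
$\varepsilon\in(0,1)$ is fixed, limits are taken as $T\to\infty$, and $C$
denotes constants. In this section all parameters may depend on $T$, and
$$
n=ST,\qquad m=SN,\qquad \delta=\rho n .
$$

By Hawkes and Oakes (1974), there is exactly one stationary process of finite
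mean with intensity \eqref{model}, and it is built as follows. {\sl Immigrants}
arrive on $\RR$ as a Poisson process of intensity $S$. Each point $s$
independently produces children according to a Poisson process of intensity
$g(\cdot-s)$. An immigrant with all its descendants is a {\sl cluster}, and the
clusters form a Poisson process, whose intensity measure we denote by $\nu$.
The process $X$ has mean rate $\mu=S/(1-\rho)$ and spectral density
$\mu/(2\pi|1-\hat g|^2)$. Its law on $[0,T]$ is $\Pb_{S,g}$, and
$\Pb_S=\Pb_{S,0}$. For the process {\sl started at the origin}, the sum in
\eqref{model} runs over $t_i>0$ only. This process is obtained by deleting the
clusters whose immigrants arrive before $0$.

If a process has intensity $S(1+Y_t)>0$ with respect to the observations, its
likelihood ratio with respect to $\Pb_S$ is
$$
L_T=\exp\Bigl\{\int_0^T\ln(1+Y_t)\,\dd X_t-S\int_0^TY_t\,\dd t\Bigr\}
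$$
(Liptser and Shiryaev (2001), Chapter 19).

Let $\xi_\lambda$ be a Poisson variable of mean $\lambda\ge0$, and let $U$ be
uniform on $(0,1)$ and independent of everything else. Define $c(\lambda)$ by
$\Pb\{\xi_\lambda+U>c(\lambda)\}=\varepsilon$. Then
$$
\Psi(\lambda,\delta)=\Pb\{\xi_{\lambda+\delta}+U>c(\lambda)\}.
$$
The function $c$ is continuous, and
$c(\lambda)=\lambda+(z_\varepsilon+o(1))\sqrt\lambda$ as $\lambda\to\infty$.
Every sequence $(\lambda,\delta)$ has a subsequence of one of three types:
\begin{itemize}
\item[(G)] $\lambda\to\infty$ and $\delta/\sqrt\lambda\to d<\infty$; then
$\Psi\to\Phi(d-z_\varepsilon)$.
\item[(P)] $\lambda\to\lambda_0<\infty$ and $\delta\to\delta_0<\infty$; then
$\Psi\to\Psi(\lambda_0,\delta_0)$.
\item[(F)] $\delta/(1+\sqrt\lambda)\to\infty$; then $\Psi\to1$.
\end{itemize}
In the proofs we pass to such subsequences without further comment.

Suppose that $L_T\Longrightarrow L$ under the hypothesis and that the tests
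$\phi_T$ have size at most $\varepsilon+o(1)$. Since
$(1-\phi_T)L_T\ge\min(L_T,y)-y\phi_T$ for $y>0$, their power is at most
\begin{equation}\label{NP}
\inf_{y>0}\bigl\{1+y\varepsilon-\Ex\min(L,y)\bigr\}+o(1).
\end{equation}
Taking for $y$ the Neyman--Pearson threshold shows that the infimum is
$\Phi(d-z_\varepsilon)$ if $\ln L\sim{\cal N}(-d^2/2,d^2)$. It is
$\Psi(\lambda_0,\delta_0)$ if
\begin{equation}\label{LP}
L=(1+\delta_0/\lambda_0)^{\xi_{\lambda_0}}\,\ee^{-\delta_0},
\end{equation}
where the first factor is read as $1$ when $\lambda_0=0$.

\begin{lemma}\label{LAN}
Let $X$ have law $\Pb_S$ and put $\pi_t=X_t-St$. Let $Y$ be a predictable
process such that $Y_s$ and $Y_t$ are independent for $|t-s|>h$, and
$$
S\int_0^T\Ex Y_t^2\,\dd t\to d^2<\infty,\qquad
(1+Sh)\,S\int_0^T\Ex Y_t^4\,\dd t\to0 .
$$
Then $\int_0^TY\dd\pi\Longrightarrow{\cal N}(0,d^2)$. If $Y>-1$, then
$\ln L_T\Longrightarrow{\cal N}(-d^2/2,d^2)$.
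\end{lemma}

\pf The variance of $S\int Y^2\dd t$ is at most $2Sh\cdot S\int\Ex Y^4\dd t$.
Hence $S\int Y^2\dd t\to d^2$ in probability. The fourth moment condition
implies the Lindeberg condition. These are the two hypotheses of the central
limit theorem for stochastic integrals (Kutoyants (1984), Theorem 4.5.4), which
gives the first claim. Next, $\Ex(\int Y^2\dd\pi)^2$ and
$\Ex\max_iY_{t_i}^4$ are both at most $S\int\Ex Y^4\dd t$. So
$\int Y^2\dd X\to d^2$ and $\max_i|Y_{t_i}|\to0$ in probability. The second
claim follows from $\ln L_T=\int Y\dd\pi+\int[\ln(1+Y)-Y]\,\dd X$.

\medskip
We mostly apply the lemma with $h=N$ and
\begin{equation}\label{Y}
Y_t=\theta_t\Bigl(\frac{aZ_t}{\sqrt{nm}}+\frac b{\sqrt n}\Bigr),\qquad
Z_t=X\bigl([(t-N)^+,t)\bigr)-S(t\wedge N),
\end{equation}
where $a^2+b^2\to d^2$ and the nonrandom $\theta_t$ tend to $1$ uniformly. Its
conditions hold whenever $nm\to\infty$ and $m/n\to0$. Indeed, $\Ex Z_t=0$,
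$\Ex Z_t^2=S(t\wedge N)$ and $\Ex Z_t^4\le m+3m^2$, so the expression in the
second condition is at most $C(1+m)^2/(nm)$.

Our tests use the number of close pairs of events. Let $N\le T/2$ and $p=2N/T$.
Regard $[0,T]$ as a circle, and let $V_T$ be the number of pairs of events at
circular distance at most $N$. Put
$$
\hat\lambda_T=p\,\frac{X_T(X_T-1)}2,\qquad
Q(X)=V_T-\hat\lambda_T=\sum_{i<j}k(t_i,t_j),
$$
where $k(s,t)=\one\{{\rm dist}(s,t)\le N\}-p$ on $[0,T]^2$ and $k=0$ elsewhere.
This is a centered form of the statistic of Ripley (1977). Note that
$\int k(s,t)\,\dd t=0$ and $S^2\iint k^2\le2nm$.

Recall a property of Poisson processes (Last and Penrose (2017), Chapter 12).
Let $F$ be symmetric, integrable and square integrable, with zero integral in
each variable with respect to the intensity measure. Then the sum of $F$ over
unordered pairs of distinct points is half the double Wiener--It\^o integral of
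$F$. It has mean zero and variance $\frac12\iint F^2$, and it is uncorrelated
with linear statistics. In particular, under $\Pb_S$ the statistic $Q$ is
centered and uncorrelated with $X_T$, and $\Ex Q^2\le nm$.

The next lemma is of a classical kind; see Silverman and Brown (1978) and Lang
and Marcon (2010).

\begin{lemma}\label{null}
Let $X$ have law $\Pb_S$, with $n\to\infty$ and $m/n\to0$.

{\rm(i)} If $nm\to\infty$, then $\bigl(Q/\sqrt{nm},(X_T-n)/\sqrt n\bigr)$
converges in law to a standard normal vector.

{\rm(ii)} If $nm\to\lambda_0<\infty$, then
$V_T\Longrightarrow\xi_{\lambda_0}$ and $\hat\lambda_T\to\lambda_0$ in
probability.
\end{lemma}

\pf (i) The integral $\int Z\,\dd\pi$ is half the double integral of
$\one\{|s-t|\le N\}$. The squared distance between this function and $k$ in
${\cal L}^2([0,T]^2)$ is at most $2(N^2+p^2T^2)=10N^2$. Hence
$\Ex(Q-\int Z\,\dd\pi)^2\le5m^2=o(nm)$. Now apply Lemma \ref{LAN} to \eqref{Y}
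with arbitrary constants $a,b$.

(ii) Here $m\to0$ and $nm^2\to0$. So with probability tending to one,
\begin{equation}\label{good}
\begin{array}{l}
\text{no event lies within $N$ of $0$ or of $T$, and}\\
\text{no interval of length $N$ contains three events.}
\end{array}
\end{equation}
On this event $V_T$ is the number of gaps $t_{i+1}-t_i\le N$ with $i<X_T$. The
gaps of a Poisson process on the half-line are independent, and each is at most
$N$ with probability $1-\ee^{-m}$. Since $X_T/n\to1$, both claims follow.

\medskip
Under the alternative write $X=X'+X''$, where $X'$ consists of the clusters of
size one. Then $X'$ is a Poisson process of intensity $S\ee^{-\rho}$,
independent of the other clusters. The constants in the following lemma do not
depend on the shape of $g$.

\begin{lemma}\label{clus}
Let $X$ have law $\Pb_{S,g}$ with $g\in{\scr G}(N,\rho)$ and $N\le T/2$. Then
$Q(X)=Q(X')+D+R$, where $D$ is independent of $X'$, $\Ex R=0$, and
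$$
\Ex D\ge\delta(1-Kp),\qquad \Var D+\Var X''_T\le K\delta,\qquad
\Ex R^2\le K\rho\,nm .
$$
Here $K=C(1-\rho)^{-16}$ with an absolute constant $C$. If $n\to\infty$,
$p\to0$ and $\delta\to\delta_0<\infty$, then $D\Longrightarrow\xi_{\delta_0}$.
\end{lemma}

\pf The size $|\omega|$ of a cluster $\omega$ has the Borel law
$$
\Pb\{|\omega|=j\}=\frac{\ee^{-\rho j}(\rho j)^{j-1}}{j!}
\le\frac{\ee\,q^{j-1}}j,\qquad q=\rho\,\ee^{1-\rho}\le\ee^{-(1-\rho)^2/2}.
$$
Therefore $\Ex[\,|\omega|^4;|\omega|\ge2]\le C\rho(1-\rho)^{-8}$. By
translation invariance, for nonnegative or bounded $F$ and integrable $f$,
\begin{equation}\label{camp}
\int F(|\omega|)\sum_{x\in\omega}f(x)\,\nu(\dd\omega)
=S\,\Ex\bigl[\,|\omega|F(|\omega|)\bigr]\int f(x)\,\dd x .
\end{equation}

Let $D$ be the sum of $k$ over the pairs of points that belong to the same
cluster. Let $R$ be the sum over the pairs from two different clusters, not
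both of size one. This gives the decomposition.

Put $J=(0,T]$. The contribution of $\omega$ to $D$ or to $X''_T$ has square at
most $|\omega|^3\,|\omega\cap J|\,\one\{|\omega|\ge2\}$. The variance of a sum
over a Poisson process is the integral of the square, so \eqref{camp} bounds
both variances.

The expected number of pairs in $J$ formed by an immigrant and one of its
children is $S\int(T-x)g(x)\,\dd x\ge\delta(1-p)$. All these pairs are within
distance $N$. The expected number of all pairs in $J$ from a common cluster is
at most $n\Ex[\,|\omega|^2;|\omega|\ge2]$. This gives the bound on $\Ex D$.

The variable $R$ is the sum over pairs of clusters of
$$
F(\omega,\omega')=\one\{|\omega|\vee|\omega'|\ge2\}
\sum_{x\in\omega}\sum_{y\in\omega'}k(x,y).
$$
By \eqref{camp}, $F$ has zero integral in each variable, so $\Ex R=0$ and
$\Ex R^2=\frac12\iint F^2\,\dd\nu\,\dd\nu$. By the Cauchy--Schwarz inequality,
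the square of the double sum is at most
$|\omega||\omega'|\sum\sum k(x,y)^2$. Applying \eqref{camp} twice, we get
$$
\Ex R^2\le\Ex\bigl[\,|\omega|^2;|\omega|\ge2\bigr]\;\Ex|\omega|^2\;
S^2\iint k^2\le K\rho\,nm .
$$

Finally let $\delta\to\delta_0$. The expected number of clusters of size at
least three that meet $J$ is $O(n\rho^2)=o(1)$. The number of clusters of size
two contained in $J$ is Poisson with mean
$S\ee^{-2\rho}\int(T-x)g(x)\,\dd x\to\delta_0$, and each contributes $1-p$ to
$D$. This proves the last claim.

\medskip
The upper bounds use the kernel $g_N=(\rho/N)\one_{[0,N]}$. For this kernel the
likelihood of the stationary process is explicit, although its past is not
observed. This is an instance of the classical insensitivity of infinite-server
queues, and the proof is the usual reversal argument (Kelly (1979); compare Daw
and Pender (2022)).

\begin{lemma}\label{polya}
Let $\rho>0$, $N<\infty$, $\alpha=SN/\rho$ and $\beta=N(1-\rho)/\rho$. On
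$[0,N]$, the stationary process with kernel $g_N$ is a Poisson process whose
constant intensity $\Lambda$ is random, with the gamma law of shape $\alpha$
and rate $\beta$. Consequently the intensity of $\Pb_{S,g_N}$ with respect to
the observations is
\begin{equation}\label{box}
\frac{\alpha+X\bigl([(t-N)^+,t)\bigr)}{\beta+t\wedge N}.
\end{equation}
\end{lemma}

\pf Start with the mixed Poisson process on $[0,N]$ and continue it with the
intensity \eqref{model}. A configuration of $j$ points in $[0,N]$ has density
$f_j=\Ex\Lambda^j\ee^{-\Lambda N}$, and
$$
\frac{f_{j+1}}{f_j}=\frac{\alpha+j}{\beta+N}=S+\frac{\rho j}N=:\sigma_j .
$$
Put $y(t)=X((t-N,t])$. A configuration in $[0,N+s]$ has density
$$
f_{y(N)}\prod_{\rm up}\sigma_{y(t-)}\;
\exp\Bigl\{-\int_N^{N+s}\sigma_{y(t)}\,\dd t\Bigr\},
$$
where the product is over the upward jumps of $y$ in $(N,N+s]$. The quantity
$f_{y(t)}$ is multiplied by $\sigma_{y(t-)}$ at an upward jump and divided by
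$\sigma_{y(t)}$ at a downward jump. Hence
$$
f_{y(N)}\prod_{\rm up}\sigma_{y(t-)}=f_{y(N+s)}\prod_{\rm down}\sigma_{y(t)} .
$$
This says that the density is invariant under the reflection of $[0,N+s]$. The
mixed Poisson law is itself invariant under reflection, so the configuration in
$[s,s+N]$ has this law for every $s\ge0$. The configuration in the moving
window is a Markov process. We have thus constructed a stationary solution of
\eqref{model} with finite mean, and such a solution is unique. For $t\le N$,
\eqref{box} is the posterior mean of $\Lambda$. For $t>N$ it is \eqref{model}.

\section{One-sided nonparametric alternative}

Let the intensity $S=S_*>0$ be fixed and known. We consider the problem
\begin{eqnarray*}
&&{\scr H}_0:\qquad g\equiv0,\\
&&{\scr H}_1:\qquad g\in{\scr G}(N,\rho)
\end{eqnarray*}
in two models:
\begin{itemize}
\item[(a)] the process is stationary, $0<N\le\infty$, and $T_0=T$;
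\item[(b)] the process is started at the origin, and $T_0=T-N\to\infty$.
\end{itemize}
Dachian and Kutoyants (2006) state their problem in model (a), and use model
(b) for the likelihood and the simulations. We shall see that the two models
have different answers when $N$ is of order $T$.

Let ${\scr K}_\varepsilon$ be the class of tests with
$\limsup\Ex_{S_*}\phi_T\le\varepsilon$, and let
$$
B_T(N,\rho,\phi_T)=\inf_{g\in{\scr G}(N,\rho)}\Ex_{S_*,g}\,\phi_T
$$
be the guaranteed power in the model under consideration. In this section
$$
J=(T-T_0,T],\quad n=S_*T_0,\quad m=S_*N,\quad \delta=\rho n,\quad
\lambda=\frac{nm}{1+m},
$$
with $\lambda=n$ if $N=\infty$. Put $w=1/(1+m)$ if $m\le\sqrt n$, and $w=0$
otherwise. With $Q$ computed from the events in $J$, define
$$
W_T=w\,Q(X)+(1-w)\bigl(X(J)-n\bigr),
$$
$$
\hat\phi_T=\one\bigl\{\lambda+W_T+U>c(\lambda)\ \text{ or }\
X(J)>n+n^{2/3}\bigr\}.
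$$
For fixed $N$, the statistic $W_T$ is asymptotically proportional to the score
statistic of Dachian and Kutoyants (2006) for the kernel $\one_{[0,N]}$. The
test does not depend on $\rho$.

\begin{theorem}\label{T1}
In both models, for arbitrary $N=N_T$ and $\rho=\rho_T\in[0,1)$, every test
$\phi_T\in{\scr K}_\varepsilon$ satisfies
$$
B_T(N,\rho,\phi_T)\le\Psi(\lambda,\delta)+o(1).
$$
The test $\hat\phi_T$ belongs to ${\scr K}_\varepsilon$, and
$$
B_T(N,\rho,\hat\phi_T)=\Psi(\lambda,\delta)+o(1).
$$
\end{theorem}

\pf In Steps 1 and 2 we take arbitrary $g=g_T\in{\scr G}(N,\rho)$ and show that
the power of $\hat\phi_T$ is at least $\Psi(\lambda,\delta)-o(1)$. For $\rho=0$
the inequalities for $W_T$ below are equalities, and
$\Pb_{S_*}\{X(J)>n+n^{2/3}\}\to0$. So the same argument shows that the size
tends to $\varepsilon$. Step 3 proves the upper bound.

\pp{Step 1: long memory or large mass.} We have $X(J)\ge I_0+I_1$, where $I_0$
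counts the immigrants in $J$ and $I_1$ counts the children of immigrants in
$J$. Their joint law is the same in both models, because in (b) the parent of a
point of $J$ cannot lie before $0$. The variable $I_0$ is Poisson with mean
$n$. Conditioning on the immigrants gives $\Ex I_1=\delta$ and
$$
\Var I_1=\delta+S_*\int\Bigl(\int_Jg(t-s)\,\dd t\Bigr)^2\dd s\le2\delta .
$$
Thus
\begin{equation}\label{count}
X(J)-n\ge(I_0-n)+\delta+O_P(\sqrt\delta).
\end{equation}
If $\rho\ge2n^{-1/3}$, then $X(J)>n+n^{2/3}$ with probability tending to one.
If $m>\sqrt n$, then $W_T=X(J)-n$ and $\lambda\sim n$, so \eqref{count} gives
the required power in cases (G) and (F). Case (P) does not occur.

\pp{Step 2: $m\le\sqrt n$ and $\rho<2n^{-1/3}$.} In passing from (a) to (b), a
point of $J$ is deleted only if it belongs to a generation $j\ge2$ and lies in
$(0,jN]$. Generation $j$ has mean rate $S_*\rho^j$. So the expected number of
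deleted points in $J$ is at most
$$
\sum_{j\ge2}jm\rho^j=O(m\rho^2)=O(n^{-1/6}).
$$
We may therefore suppose that the process is stationary.

Apply Lemma \ref{clus} on $J$. Here $K$ is bounded and $p\to0$. We obtain
$W_T=W'+\Ex W_T+\Delta$, where
\begin{align*}
W'&=w\,Q(X')+(1-w)\bigl(X'(J)-\Ex X'(J)\bigr),\\
\Ex W_T&=w\,\Ex D+(1-w)\frac{\delta}{1-\rho}\ge\delta(1-o(1)),\\
\Ex\Delta^2&\le C(\delta+w^2\rho\,nm)\le C\delta .
\end{align*}
Also $\Ex W'^2\le w^2nm+(1-w)^2n=\lambda$.

In case (F), $W_T\ge\delta(1-o(1))-O_P(\sqrt\lambda+\sqrt\delta)$, while
$c(\lambda)-\lambda=O(1+\sqrt\lambda)$. The power tends to one.

In case (G), $\Delta=o_P(\sqrt\lambda)$, and Lemma \ref{null}(i) applied to
$X'$ gives $W'/\sqrt\lambda\Longrightarrow{\cal N}(0,1)$. The power is at least
$\Phi(d-z_\varepsilon)-o(1)$.

In case (P), $m=O(1/n)$ and $nm\to\lambda_0$. Hence $w\to1$, and both
$(1-w)(X(J)-n)$ and $R$ tend to zero in probability. By Lemmas \ref{null}(ii)
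and \ref{clus}, the independent variables $\lambda+Q(X')$ and $D$ have Poisson
limits with means $\lambda_0$ and $\delta_0$. Therefore
$\lambda+W_T+U\Longrightarrow\xi_{\lambda_0+\delta_0}+U$. This limit law is
continuous, so the power is at least $\Psi(\lambda_0,\delta_0)-o(1)$.

\pp{Step 3: upper bound.} There is nothing to prove in case (F) or for
$\rho=0$. In cases (G) and (P) we have $\rho\to0$. By \eqref{NP}, it suffices
to find a kernel in the class whose likelihood ratio has the appropriate limit.

Consider model (a). Replacing $m$ by $\min(m,\sqrt n)$ shrinks the class and
multiplies $\lambda$ by $1+o(1)$, so we may suppose that $m\le\sqrt n$. Take
the kernel $g_N$. By \eqref{box}, its intensity is $S_*(1+Y_t)$ with
$$
Y_t=\frac{m+Z_t}{S_*(\beta+t\wedge N)}
=\theta_t\Bigl(\frac{\rho Z_t}m+\rho\Bigr),\qquad
1\le\theta_t\le\frac1{1-\rho}.
$$
This is \eqref{Y} with $a^2+b^2=\rho^2n(1+1/m)=\delta^2/\lambda$. In case (G),
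Lemma \ref{LAN} gives the required limit. In case (P), on the event
\eqref{good}, we have $Y_{t_i}=\rho/m$ at exactly $V_T$ events and $Y_{t_i}=0$
at the others. Moreover $S_*\int Y\dd t=\rho X_T+O(\rho m)$. Hence
$$
L_T=\Bigl(1+\frac\delta{nm}\Bigr)^{V_T}\ee^{-\rho X_T+o(1)},
$$
which converges in law to \eqref{LP} by Lemma \ref{null}(ii).

Consider model (b). If $m$ is bounded, then $T_0\sim T$. The total variation
distance between the laws of the two models on $[0,T]$ is at most
$\sum_{j\ge1}jm\rho^j\to0$, so the bound just proved applies.

If $m\to\infty$, we are in case (G) with $\rho^2n\to d^2$. Define $h$ by
$S_*h=\min(m,\sqrt n)$, and take $g=(\rho/h)\one_{[N-h,N]}$. Then
$$
Y_t=\frac\rho{S_*h}\,X\bigl([t-N,t-N+h)\cap[0,T]\bigr).
$$
This vanishes for $t\le N-h$. Since $S_*h\to\infty$, for $j=2,4$ we have
$\Ex Y_t^j\le\rho^j(1+o(1))$ uniformly in $t$, with equality for $t\ge N$. As
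$h=o(T_0)$, it follows that
$$
S_*\int_0^T\Ex Y_t^2\,\dd t\to d^2,\qquad
(1+S_*h)\,S_*\int_0^T\Ex Y_t^4\,\dd t=O(S_*h/n)\to0 .
$$
Lemma \ref{LAN} completes the proof.

\pp{Remark 1.} Since the sequences $N_T$ and $\rho_T$ are arbitrary, the
theorem is uniform in these parameters. Since $\Psi$ increases with $\delta$,
it remains true for the class of kernels of mass at least $\rho$.

\pp{Remark 2.} In model (a), let $\rho=r/\sqrt T$ and let $N$ be bounded away
from zero. The maximin power is then
$$
\Phi\bigl(r\sqrt{S_*+1/N}-z_\varepsilon\bigr)+o(1).
$$
So the bound of Dachian and Kutoyants (2006) is attained for each $N$, even
over unbounded kernels. By \eqref{count}, the counting test
$\one\{X_T>S_*T+z_\varepsilon\sqrt{S_*T}\}$ attains it whenever $N\to\infty$,
at any rate, and also for $N=\infty$. Their theorem thus holds without bounded
kernels, bounded supports or iterated limits. At the other extreme, for
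$N=a/T$ and $\rho=b/T$ the maximin power tends to $\Psi(S_*^2a,S_*b)$, and the
problem is not asymptotically normal.

\pp{Remark 3.} In model (b), let $\rho=r/\sqrt T$ and
$N/T\to\kappa\in(0,1)$. The maximin power tends to
$\Phi(r\sqrt{S_*(1-\kappa)}-z_\varepsilon)$. Against the last kernel of Step 3,
the number of non-immigrants in $[0,T]$ is
$r(1-\kappa)S_*\sqrt T+o_P(\sqrt T)$. The counting test therefore has only the
power $\Phi(r(1-\kappa)\sqrt{S_*}-z_\varepsilon)+o(1)$, and it is not optimal.
The optimal test discards the interval $[0,N]$.

\section{Unknown intensity}

From now on the process is stationary, and the hypothesis is that it is Poisson
with some intensity $S>0$. Let ${\scr K}^\circ_\varepsilon$ be the class of
tests with $\limsup\sup_{S>0}\Ex_S\phi_T\le\varepsilon$. The guaranteed power
$B_T$ is computed as before, at a fixed but arbitrary $S_*>0$. We put
$n=S_*T$, $m=S_*N$, $\delta=\rho n$, and now $\lambda=nm$.

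Suppose that $N/T\to0$, and let
$$
\ell=\min(T,T/N),\qquad A=\ln\ell,\qquad
H_T=\sup_{0\le t\le T}\Bigl|X_t-\frac tT X_T\Bigr| .
$$
The test $\phi_T^\circ$ rejects the hypothesis if $X_T\ge\sqrt T$ and
$$
V_T+U>c(\hat\lambda_T)\qquad\text{or}\qquad H_T>A\sqrt{X_T}.
$$
It compares the number of close pairs with the Poisson law of mean
$\hat\lambda_T$. The condition on $H_T$ takes care of nearly critical
alternatives. The test depends neither on $S_*$ nor on $\rho$.

\begin{theorem}\label{T2}
Let $N/T\to0$, and let $S_*>0$ and $\rho=\rho_T\in[0,1)$ be arbitrary. Every
test $\phi_T\in{\scr K}^\circ_\varepsilon$ satisfies
$$
B_T(N,\rho,\phi_T)\le\Psi(S_*^2TN,\rho S_*T)+o(1).
$$
The test $\phi_T^\circ$ belongs to ${\scr K}^\circ_\varepsilon$ and attains
this bound. In particular, if $TN\to\infty$, the maximin power is
$\Phi(\rho\sqrt{T/N}-z_\varepsilon)+o(1)$.
\end{theorem}

\pf {\it Upper bound.} Take the kernel $g_N$. In case (P), the computation in
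the proof of Theorem \ref{T1} applies unchanged. In case (G) we have
$\rho\sqrt{T/N}\to d$, and so $\rho\to0$. Use the hypothesis $\Pb_\mu$, where
$\mu=S_*/(1-\rho)=\alpha/\beta$. By \eqref{box}, the intensity under the
alternative is $\mu(1+Y_t)$ with
$$
Y_t=\frac{Z_t}{\mu(\beta+t\wedge N)},
$$
where $Z_t$ is now centered with $\mu$. This is \eqref{Y} with $S=\mu$,
$a=\rho\sqrt{T/N}$ and $b=0$. Lemma \ref{LAN} and \eqref{NP} give the bound.

\pp{Size.} Take any sequence $S=S_T$. If $ST$ is bounded, then
$\Pb_S\{X_T\ge\sqrt T\}\to0$. Suppose that $ST\to\infty$. Given $X_T$, the
ratio $H_T/\sqrt{X_T}$ is the Kolmogorov statistic of a uniform sample, so it
exceeds $A$ with probability tending to zero. Moreover
$\hat\lambda_T/(S^2TN)\to1$ in probability. The inequality
$V_T+U>c(\hat\lambda_T)$ is the same as
\begin{equation}\label{rej}
Q(X)+U>c(\hat\lambda_T)-\hat\lambda_T ,
\end{equation}
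and by Lemma \ref{null} its probability tends to $\varepsilon$.

\pp{Power for $\rho\le1-A^{-2}$.} Take arbitrary $g\in{\scr G}(N,\rho)$. The
immigrants alone ensure that $X_T\ge n/2\ge\sqrt T$ with probability tending to
one. In cases (G) and (P) we have $\rho\to0$ and
$\hat\lambda_T/\lambda\to1$. Lemma \ref{clus} gives
$Q(X)\ge Q(X')+\delta(1-o(1))+o_P(\sqrt\lambda)$ in case (G), and
$V_T\Longrightarrow\xi_{\lambda_0+\delta_0}$ in case (P). Together with Lemma
\ref{null}, this shows that \eqref{rej} has probability at least
$\Psi(\lambda,\delta)-o(1)$.

In case (F), use $X_T=O_P(n/(1-\rho))$ and Lemma \ref{clus}. The left side of
\eqref{rej} exceeds the right side by at least
\begin{equation}\label{far}
\delta(1-Kp)-O_P\bigl(K(1+\sqrt\lambda+\sqrt\delta)\bigr).
\end{equation}
If $\rho\le1/2$, then $K$ is bounded. If $1/2<\rho\le1-A^{-2}$, then
$$
K\le C(\ln\ell)^{32},\qquad p\le2/\ell,\qquad
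1+\sqrt\lambda+\sqrt\delta\le C\delta/\sqrt\ell .
$$
In both situations \eqref{far} is positive with probability tending to one.

\pp{Power for $\rho>1-A^{-2}$.} It suffices to prove that the event
$$
E=\bigl\{H_T\le A\sqrt{X_T},\ X_T\ge n/2\bigr\}
$$
has probability tending to zero. Fix a smooth function $f\not\equiv0$ supported
in $[1/2,1]$ with $\int f=0$, and put $f_T(t)=f(t/T)$. Let
$\dd M_t=\dd X_t-S(t,X)\,\dd t$, where $S(t,X)$ is the intensity \eqref{model}
given the whole past. Then $\int f_T\,\dd M=\int e\,\dd X$, where
$$
e(s)=(1-\rho)f_T(s)+\int\bigl[f_T(s)-f_T(s+x)\bigr]g(x)\,\dd x .
$$
The function $e$ is supported in $[0,T]$, has integral zero, and satisfies
$\int|e'|\le C(1-\rho+N/T)\le CA^{-2}$. Integrating by parts, we obtain
\begin{equation}\label{small}
\Bigl|\int f_T\,\dd M\Bigr|\le CA^{-2}H_T\le CA^{-1}\sqrt{X_T}
\qquad\text{on }E .
\end{equation}

We show that the left side is unlikely to be so small. For $0\le s\le1$ put
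$t_s=(1+s)T/2$ and $\tau_s=\int_{T/2}^{t_s}S(t,X)\,\dd t$. By the random time
change theorem (Daley and Vere-Jones (2003), Section 7.4),
$X((T/2,t_s])=\Pi(\tau_s)$, where $\Pi$ is a Poisson process of intensity one,
independent of the past up to $T/2$. Let $v=X_{T/2}\vee1$. Then $v\to\infty$ in
probability, so
$$
\zeta(u)=\frac{\Pi(vu)-vu}{\sqrt v},\qquad 0\le u\le2,
$$
converges in law to a Wiener process.

On $E$ we have $H_T=o(X_T)$. Hence $X_T\sim2v$ and $\Pi(\tau_s)/v=s+o(1)$
uniformly in $s$. The law of large numbers for $\Pi$ gives
$\tau_s/v=s+o_P(1)$ uniformly on $E$. Consequently
$$
M_{t_s}-M_{T/2}=\sqrt v\,\zeta(\tau_s/v)=\sqrt v\,\bigl(\zeta(s)+o_P(1)\bigr)
$$
uniformly on $E$, and
$$
\frac1{\sqrt v}\int f_T\,\dd M
=-\frac12\int_0^1\zeta(s)\,f'\Bigl(\frac{1+s}2\Bigr)\,\dd s+o_P(1)
\qquad\text{on }E .
$$
The integral on the right has a nondegenerate normal limit. By \eqref{small},
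the left side is $o(1)$ on $E$. Therefore $\Pb_{S_*,g}(E)\to0$.

\section{Unknown intensity and long memory}

It remains to consider memory of order $T$ or longer. The first part of the
next theorem is not asymptotic.

\begin{theorem}\label{T3}
{\rm(i)} Let $T,N,S_*>0$ and $0<\rho<1$, and put $x=\rho\,(T/N-1)^+$. Let
$\phi$ be a test with $\Ex_S\phi\le\varepsilon$ for all $S>0$. Then its
guaranteed power $B=B_T(N,\rho,\phi)$ satisfies $B\le\varepsilon$ or
$$
\varepsilon\ln\frac\varepsilon B+(1-\varepsilon)\ln\frac{1-\varepsilon}{1-B}
\le x-\ln(1+x).
$$
In particular, for $N\ge T$ the maximin power equals $\varepsilon$.

{\rm(ii)} There is a test $\phi_T\in{\scr K}^\circ_\varepsilon$ such that
$\liminf B_T(N,\rho,\phi_T)>\varepsilon$ whenever $N\le\kappa T$ with fixed
$\kappa<1$ and $\rho$ stays in a compact subset of $(0,1)$.
\end{theorem}

\pf (i) We may suppose that $N\le T$, since the class increases with $N$. Take
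the kernel $g_N$. Let $\Pb^\circ$ be the law on $[0,T]$ of the Poisson process
with the random intensity $\Lambda$ of Lemma \ref{polya}. It is a mixture of
the laws $\Pb_S$, so $\Ex^\circ\phi\le\varepsilon$. Its intensity is
$$
S^\circ_t=\frac{\alpha+X_{t-}}{\beta+t}.
$$
This agrees with the intensity $S_t$ in \eqref{box} for $t\le N$. For $t>N$,
under $\Pb^\circ$, the variables $S_t^\circ$ and $S_t$ are the conditional
means of $\Lambda$ given the observations on $[0,t)$ and given
$y=X([t-N,t))$. The corresponding conditional variances are
$S^\circ_t/(\beta+t)$ and $S_t/(\beta+N)$. Hence
$$
\Ex^\circ\bigl[(S_t^\circ-S_t)^2\,\big|\,y\bigr]
=S_t\Bigl(\frac1{\beta+N}-\frac1{\beta+t}\Bigr).
$$
Using $\ln u\le u-1$, we bound the relative entropy of $\Pb^\circ$ with respect
to $\Pb_{S_*,g_N}$:
\begin{align*}
\Ex^\circ\int_N^T\Bigl(S_t^\circ\ln\frac{S_t^\circ}{S_t}-S_t^\circ+S_t\Bigr)\dd t
&\le\Ex^\circ\int_N^T\frac{(S_t^\circ-S_t)^2}{S_t}\,\dd t\\
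&=\int_N^T\Bigl(\frac1{\beta+N}-\frac1{\beta+t}\Bigr)\dd t=x-\ln(1+x).
\end{align*}
The relative entropy of the two laws of the decision is no larger. For
$B>\varepsilon$ it is at least the left side of the stated inequality, because
the size under $\Pb^\circ$ is at most $\varepsilon$ and the power at $g_N$ is
at least $B$.

(ii) Let $f_1,f_2,\ldots$ be bounded functions that are dense in the set
$\{f\in{\cal L}^2[0,1]:\int f=0,\ \int f^2=1\}$. Put
$$
\eta_j=\frac1{\sqrt{X_T}}\sum_{0<t_i\le T}f_j(t_i/T),\qquad
\psi(u)=\cos2u-4\ee^{-3/2}\cos u+3\ee^{-2},
$$
$$
\phi_T=\one\{X_T\ge\sqrt T\}\Bigl(\varepsilon+
\frac{\min(\varepsilon,1-\varepsilon)}3\sum_{j\ge1}2^{-j}\psi(\eta_j)\Bigr).
$$
As $|\psi|\le3$, this is a randomized test. If $\eta\sim{\cal N}(0,v)$, then
\begin{equation}\label{amgm}
\Ex\psi(\eta)=y^4-4y_0^3y+3y_0^4\ge0,\qquad y=\ee^{-v/2},\quad y_0=\ee^{-1/2},
\end{equation}
with equality only for $v=1$. Under $\Pb_S$ with $ST\to\infty$, each $\eta_j$
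is asymptotically standard normal. For bounded $ST$ the indicator tends to
zero. So $\phi_T\in{\scr K}^\circ_\varepsilon$.

Take any sequence of kernels in the class. Along a subsequence, the measures
$Tg(Tu)\,\dd u$ converge weakly to a measure $\gamma$ on $[0,\kappa]$ with mass
in $(0,1)$. The sum in $\eta_j$ is a centered sum over the Poisson process of
clusters. By \eqref{camp}, the integral of the absolute cube of its terms is
$O(T)$. Its variance is given by the spectral density, and $X_T/(\mu T)\to1$.
Lyapunov's theorem and dominated convergence now give
$\eta_j\Longrightarrow{\cal N}(0,v(f_j))$, where
$$
v(f)=\frac1{2\pi}\int\frac{|\hat f(u)|^2}{|1-\hat\gamma(u)|^2}\,\dd u .
$$
By \eqref{amgm}, the limiting power exceeds $\varepsilon$ unless $v(f_j)=1$ for
all $j$. It remains to exclude this.

Let $r=\sum_{j\ge0}\gamma^{*j}$, let $\check r$ be its reflection, and write
$r*\check r=\delta_{\{0\}}+\tau$, where $\delta_{\{0\}}$ is the unit mass at
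zero. Then $\tau$ is an even measure, $\tau\ge\gamma$, and
$v(f)=\int f^2+\int(f*\check f)\,\dd\tau$. Suppose that all $v(f_j)=1$. By
density and polarization, $\int(f*\check h)\,\dd\tau=0$ for all $f,h$ in
${\cal L}^2[0,1]$ with zero integral. Take for $f$ and $h$ derivatives of
smooth functions supported in $(0,1)$. This shows that the second
distributional derivative of $\tau$ vanishes on $(-1,1)$. Being even, $\tau$
has a constant density $b$ there.

On the other hand, $r*\check r-\gamma*r*\check r=\check r$ vanishes on
$(0,\infty)$, so $\tau=\gamma+\gamma*\tau$ on $(0,\infty)$. On $(\kappa,1)$
this reads $b=b\,\gamma([0,\kappa])$, whence $b=0$. Then $\gamma\le\tau$ forces
$\gamma=0$, a contradiction.

\begin{corollary}
For arbitrary $N_T$ and $\rho_T\in[0,1)$, there is a test in
${\scr K}^\circ_\varepsilon$ whose guaranteed power tends to one if and only if
$$
\rho T\to\infty\qquad\text{and}\qquad\rho^2T/N\to\infty .
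$$
\end{corollary}

\pf If both conditions hold, then $N/T\to0$ and we are in case (F) of Theorem
\ref{T2}. Suppose that one of the two quantities is bounded along a
subsequence. Along a further subsequence, either $N/T\to0$ and we are in case
(G) or (P) of Theorem \ref{T2}, or $T/N$ is bounded and Theorem \ref{T3}(i)
applies. In both cases the guaranteed power stays away from one.

\pp{Remark 4.} Petrillo (2026) shows that a stationary self-exciting process
with a nonzero continuous kernel is a Cox process on the whole line only if the
kernel is exponential. Lemma \ref{polya} and Theorem \ref{T3}(i) concern a
bounded window, on which the kernel $g_N$ gives a mixture of homogeneous
Poisson processes.

\section{Discussion}

For known intensity and stationary alternatives, Theorem \ref{T1} settles the
maximin problem for all $N$ and $\rho$. A mass of order $T^{-1/2}$ can be
detected however long the memory is. For unknown intensity and $TN\to\infty$,
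the critical mass is $\sqrt{N/T}$, and no power can be guaranteed once $N$
reaches $T$.

One range is left open. For unknown intensity, $N/T\to\kappa\in(0,1)$ and fixed
$\rho\in(0,1)$, Theorem \ref{T3} shows that the maximin power stays away from
both $\varepsilon$ and $1$, but we have not found its limit. We have also not
treated unknown intensity for the process started at the origin.

Dachian and Kutoyants (2006) end by proposing the alternatives
$\int(u^{(k)})^2>r$. This class contains smooth kernels of arbitrarily small
mass. The total variation distance between $\Pb_{S,g}$ and $\Pb_S$ is at most
$\rho ST/(1-\rho)$, the expected number of non-immigrants. So the maximin power
over this class equals $\varepsilon$ for every $T$, and the problem needs a
further restriction on the kernel to become nontrivial.

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
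\item Dachian, S. and Kutoyants, Yu. A. (2006). Hypotheses testing: Poisson
versus self-exciting. {\it Scand. J. Statist.} {\bf 33}, 391--408.
arXiv:0903.4636.
\item Daley, D. J. and Vere-Jones, D. (2003). {\it An Introduction to the
Theory of Point Processes}, Vol. I, 2nd ed. Springer.
\item Davies, R. B. (1977). Testing the hypothesis that a point process is
Poisson. {\it Adv. Appl. Probab.} {\bf 9}, 724--746.
\item Daw, A. and Pender, J. (2022). An ephemerally self-exciting point
process. {\it Adv. Appl. Probab.} {\bf 54}. arXiv:1811.04282.
\item Hawkes, A. G. (1971). Spectra of some self-exciting and mutually exciting
point processes. {\it Biometrika} {\bf 58}, 83--90.
\item Hawkes, A. G. and Oakes, D. (1974). A cluster process representation of a
self-exciting process. {\it J. Appl. Probab.} {\bf 11}, 493--503.
\item Herrera-Mar\'{\i}n, M. (2026). Minimax and adaptive inference for
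branching ratios under long memory. arXiv:2609.38267.
\item Kelly, F. P. (1979). {\it Reversibility and Stochastic Networks}. Wiley.
\item Kutoyants, Yu. A. (1984). {\it Parameter Estimation for Stochastic
Processes}. Heldermann.
\item Lang, G. and Marcon, E. (2010). Testing randomness of spatial point
patterns with the Ripley statistic. arXiv:1006.1567.
\item Last, G. and Penrose, M. (2017). {\it Lectures on the Poisson Process}.
Cambridge University Press.
\item Liptser, R. S. and Shiryaev, A. N. (2001). {\it Statistics of Random
Processes}, Vol. II, 2nd ed. Springer.
\item Lotz, A. (2024). A sparsity test for multivariate Hawkes processes.
arXiv:2405.08640.
\item Petrillo, G. (2026). When is a Hawkes process a Cox process?
arXiv:2612.26908.
\item Ripley, B. D. (1977). Modelling spatial patterns. {\it J. Roy. Statist.
Soc. B} {\bf 39}, 172--212.
\item Sansonnet, L. and Tuleau-Malot, C. (2013). A model of Poissonian
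interactions and detection of dependence. arXiv:1301.5802.
\item Silverman, B. and Brown, T. (1978). Short distances, flat triangles and
Poisson limits. {\it J. Appl. Probab.} {\bf 15}, 815--825.
\end{list}

\end{document}
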